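\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\title{Proportional Response under Adversarial Scheduling:\\ A Short Proof of Convergence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, elementary proof of the theorem of Kolumbus, Levy and Nisan that proportional response dynamics approach equilibrium in linear Fisher markets when an adversary decides which buyers update at each step. The proof rests on one observation: near a limit point of the prices, buyers move money only toward goods that they weakly prefer at that limit point. It needs no bound on the time between updates, only that every buyer updates infinitely often. A separate argument shows that the bids converge to a single equilibrium in every market, which answers a question of the same authors.
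\end{abstract}

\section{Introduction}

An equilibrium is a convincing prediction for a market only if the traders can reach it, and traders do not act on a common clock. One would therefore like to know that natural adjustment rules converge whatever the order of the updates, and to have a simple reason why. This paper gives such a reason for proportional response in the following setting.

\medskip\noindent
\textbf{Fisher Markets with Linear Utilities:} A set of $n$ buyers shares $m$ divisible goods, each in unit supply. Buyer $i$ has a budget $B_i>0$ and values a bundle $x_i$ at $u_i=\sum_j a_{ij}x_{ij}$, where $a_{ij}\ge0$. It divides its budget into bids $b_{ij}\ge0$. Good $j$ then has price $p_j=\sum_i b_{ij}$, and buyer $i$ receives the fraction $x_{ij}=b_{ij}/p_j$ of it.

\medskip\noindent
\textbf{Proportional Response Dynamics (PRD):} Initially, $b^0_{ij}>0$ whenever $a_{ij}>0$. A buyer who updates at time $t$ divides its budget anew, according to the share of its utility that came from each good:
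\begin{equation}\label{eq:prd}
b^{t+1}_{ij}=B_i\,\frac{a_{ij}x^t_{ij}}{u^t_i}=b^t_{ij}\cdot\frac{B_i}{u_i^t}\cdot\frac{a_{ij}}{p^t_j}.
\end{equation}

\noindent
\textbf{Activation Asynchrony:} At time $t$ an adversary names a set $A_t$ of \emph{active} buyers. They apply \eqref{eq:prd} simultaneously, and the others keep their bids. The schedule is \emph{live} if each buyer is active infinitely often.

\medskip
Kolumbus, Levy and Nisan \cite{KLN} state the following as their main theorem, under the stronger assumption that each buyer is active at least once in every $T$ steps.

\begin{theorem}\label{thm:main}
In every linear Fisher market and under every live schedule, the distance from the PRD bids $b^t$ to the set of equilibrium bid profiles tends to zero, and the prices $p^t$ converge to the unique equilibrium prices.
\end{theorem}

When the equilibrium bids are not unique, this leaves room for the bids to drift along the set of equilibria. Whether they can was left open in \cite{KLN}. They cannot.

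\begin{theorem}\label{thm:point}
Under the same assumptions, $\sum_t\|b^{t+1}-b^t\|_1<\infty$. In particular, the bids converge to a single equilibrium bid profile.
\end{theorem}

Our main contribution is the proof of Theorem~\ref{thm:main}. The argument in \cite{KLN} uses about a dozen lemmas. It introduces two auxiliary games, characterizes their best responses, identifies the equilibria with the maximizers of a potential, and then studies compositions of up to $T$ update maps. We keep the potential and drop the other steps. We show first that the \emph{prices} converge to some limit, by an argument that ignores who is active when. Once prices have settled, rule \eqref{eq:prd} drives every bid on an inferior good to zero, so the limit is an equilibrium. The only outside facts we use are the log-sum inequality and Pinsker's inequality.

Section~\ref{sec:model} fixes conventions. Section~\ref{sec:step} gives two estimates for a single step, Section~\ref{sec:conv} derives Theorem~\ref{thm:main} from them, and Section~\ref{sec:nongeneric} treats Theorem~\ref{thm:point}. The proofs are collected in the appendices. Appendices~\ref{app:step} and~\ref{app:conv} contain the whole proof of Theorem~\ref{thm:main}.

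\subsection{Further Related Work}

PRD originates in work of Wu and Zhang on bandwidth sharing \cite{WZ}. Synchronous convergence in Fisher markets is due to Zhang \cite{Zhang}, and has been extended to other utilities and mechanisms \cite{CCT18,CCT25,LT}. The standard synchronous proof shows that the relative entropy between equilibrium bids and current bids decreases. That quantity can increase when only some buyers move. Nan, Gao and Kroer \cite{NGK} obtain a rate in expectation when one uniformly random buyer moves at each step. For adversarial schedules, we know of no proof other than that of \cite{KLN}.

The potential we use is Shmyrev's objective \cite{Shmyrev}. Birnbaum, Devanur and Xiao \cite{BDX} showed that synchronous PRD is mirror descent for it, and \cite{KLN} showed that an update by any subset of buyers improves it. Our Lemma~\ref{lem:ascent} is a version of their calculation that keeps track of the gain. Improvement alone does not identify the limit, because mirror descent has non-optimal fixed points on the boundary \cite{CLS}. General convergence results for such methods have recently been obtained from Kurdyka--\L{}ojasiewicz inequalities \cite{CFS}, which we do not need.

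Three further ideas have precedents outside markets. Building a local Lyapunov function from a limit point goes back at least to Losert and Akin \cite{LA}, and was used for congestion games by Panageas and Piliouras \cite{PP}. Their function is a relative entropy, used forward in time; ours is linear in the bids and is used backward. The passage from convergence to equilibrium is the familiar argument that the limit of an interior replicator orbit is a Nash equilibrium \cite{HS}. Finally, Theorem~\ref{thm:point} is modeled on the finite total movement of reciprocal averaging systems, shown by Chazelle \cite{Chazelle} and by Hendrickx and Tsitsiklis \cite{HT}. The Gini index plays the part of the weighted sums of sorted values in \cite{HT}.

\section{Model and Preliminaries}\label{sec:model}

\textbf{Conventions:} As in \cite{KLN}, we scale so that $\sum_iB_i=1$ and $\sum_ja_{ij}=1$ for each $i$. A \emph{bid profile} is a matrix $b\ge0$ with row sums $B_i$. Bid profiles and price vectors are thus probability vectors, and $u_i\le1$.

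Rule \eqref{eq:prd} keeps the bids on valued goods positive and sets the other bids to zero. We may therefore restart the clock once every buyer has been active, and assume that
\[
b^t_{ij}>0\iff a_{ij}>0\qquad\text{for all }t .
\]
A good that nobody values has price zero from then on, as it does in equilibrium, and we delete it. All prices $p^t_j$ are then positive. Sums over $i,j$ that involve logarithms range over the pairs with $a_{ij}>0$.

\medskip\noindent
\textbf{Market equilibrium:} Prices and an allocation form an equilibrium if every good is fully allocated and every buyer has a bundle of maximum utility among those it can afford. Equilibrium prices are positive, since a free good would offer some buyer unbounded utility. Call $j$ a \emph{best good} for $i$ at positive prices $p$ if it maximizes the bang-per-buck $a_{ij}/p_j$. An affordable bundle is optimal exactly when the whole budget is spent on best goods. Equilibria therefore correspond, through $b_{ij}=p_jx_{ij}$, to the \emph{bid profiles with positive prices in which every buyer bids only on its best goods}.

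\medskip\noindent
\textbf{Relative entropy:} For probability vectors, let $D(y\|z)=\sum_r y_r\ln(y_r/z_r)$. We use two textbook facts \cite{CT}. The log-sum inequality gives $D(p\|p')\le D(b\|b')$ for bid profiles $b,b'$ with prices $p,p'$. Pinsker's inequality states that $D(p\|q)\ge\frac12\|p-q\|_1^2$.

\medskip\noindent
\textbf{The potential:} Let $b$ be a bid profile with prices $p$ that bids only on valued goods, and let $q$ be any positive price vector. Define
\[
\Psi_q(b)=\sum_{i,j}b_{ij}\ln\frac{a_{ij}}{q_j},\qquad\qquad \Phi(b)=\Psi_p(b).
\]
Up to an additive constant, $\Phi$ is the potential of \cite{Shmyrev,BDX,KLN}. The linear function $\Psi_q$ is the same expression with the prices frozen at $q$. Subtracting the two definitions gives
\begin{equation}\label{eq:id}
\Psi_q(b)=\Phi(b)+D(p\|q).
\end{equation}

\section{Updates by a Subset of the Buyers}\label{sec:step}

We need two facts about the trajectory. Each comes from a one-step estimate that holds for every active set.

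\begin{lemma}\label{lem:floor}
There is $\mu>0$ such that $p^t_j\ge\mu$ for all $j$ and $t$.
\end{lemma}

\begin{lemma}\label{lem:ascent}
For all $t$, $\Phi(b^{t+1})-\Phi(b^t)\ge D(p^t\|p^{t+1})$. Hence $\Phi(b^t)$ increases to a finite limit $L$, and $\|p^{t+1}-p^t\|_1\to0$.
\end{lemma}

These facts do not yet exclude non-equilibrium limits. Take two buyers with equal budgets and valuations $(\frac23,\frac13)$ and $(\frac13,\frac23)$, and let each spend everything on the good it likes less. No update changes this profile, yet it is not an equilibrium. Any proof of Theorem~\ref{thm:main} must therefore use the positivity of the initial bids. The argument in \cite[Appendix~D]{KLN} takes for granted that some buyer moves at every non-equilibrium limit point, so it needs an additional step for profiles of this kind. The proof below covers them without a separate case.

\section{Convergence to Equilibrium}\label{sec:conv}

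The following lemma is the core of the paper.

\begin{lemma}\label{lem:prices}
The prices $p^t$ converge to a positive vector $q$.
\end{lemma}

\noindent
\textbf{Proof idea:} Let $q$ be a limit point of the prices. Every strict comparison of bang-per-buck that holds at $q$ also holds near $q$. Buyers move money toward higher bang-per-buck, so $\Psi_q$ cannot decrease while the prices are near $q$. By \eqref{eq:id}, however, $\Psi_q(b^t)$ is almost $L+D(p^t\|q)$ at late times. Prices that left $q$ could come back, in small steps, only by decreasing $\Psi_q$ near $q$. They come back infinitely often, so eventually they never leave.

\medskip
Theorem~\ref{thm:main} follows quickly. If $k$ is a best good for $i$ at $q$ and $j$ is not, then every late activation of $i$ shrinks $b_{ij}/b_{ik}$ by a fixed factor. By liveness, $b_{ij}\to0$.

\section{Non-Generic Markets}\label{sec:nongeneric}

Generic markets have a unique equilibrium bid profile \cite{KLN}, and for them Theorem~\ref{thm:main} already gives convergence to a point. For general markets we bound the length of the trajectory. With $q$ the limit of the prices, let
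\[
G(p)=\sum_{j,k}|p_jq_k-p_kq_j| .
\]
This is twice the Gini index of the ratios $p_j/q_j$ under the weights $q_j$. Consider an idealized update in which each active buyer values the goods exactly at the prices $q$. Its movement is paid for by a decrease in $G$.

\begin{lemma}\label{lem:gini}
Let $b$ be a bid profile with positive prices $p$ and allocation $x$, and let $A$ be a set of buyers. Put $c_{ij}=q_jx_{ij}$ and $c_i=\sum_jc_{ij}$. Define $\hat b_{ij}=B_ic_{ij}/c_i$ for $i\in A$ and $\hat b_{ij}=b_{ij}$ for $i\notin A$. Then the prices $\hat p$ of $\hat b$ satisfy
\[
G(p)-G(\hat p)\ge\sum_{i\in A}c_i\,\|\hat b_i-b_i\|_1 .
\]
\end{lemma}

The true update differs from the idealized one only because of bids on goods that are not best at $q$. Those bids decay geometrically, so the total error is finite, and Theorem~\ref{thm:point} follows.

\section{Conclusion}

Convergence of asynchronous PRD has a short explanation. The potential makes the price steps small, the local stability of the buyers' rankings makes the prices converge, and the multiplicative form of the update makes the limit an equilibrium. Liveness is needed only for the last of these.

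Two questions from \cite{KLN} are not addressed here. Our argument starts from a limit point and gives no rate of convergence. It also uses the fact that buyers respond to current prices, so it does not cover delayed information.

\appendix
\section*{Appendices}

\section{Updates by a Subset of the Buyers}\label{app:step}

\begin{proof}[Proof of Lemma~\ref{lem:floor}]
Let $\mu$ be the least of the initial prices and the positive products $B_ia_{ij}$. Suppose that $p_j^t\ge\mu$. An active buyer bids $b^{t+1}_{ij}\ge B_ia_{ij}x^t_{ij}\ge\mu x^t_{ij}$, because $u_i^t\le1$ and $x^t_{ij}=0$ when $a_{ij}=0$. An inactive buyer bids $p^t_jx^t_{ij}\ge\mu x^t_{ij}$. Summing over $i$ gives $p^{t+1}_j\ge\mu$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:ascent}]
Write $b,p$ for time $t$ and $b',p'$ for time $t+1$. For an active buyer $i$, rule \eqref{eq:prd} shows that $\ln(a_{ij}/p_j)$ and $\ln(b'_{ij}/b_{ij})$ differ by a constant independent of $j$. The constant cancels in the sum below, since $\sum_j(b'_{ij}-b_{ij})=0$, and inactive buyers contribute nothing. So
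\[
\Psi_p(b')-\Psi_p(b)=\sum_{i,j}(b'_{ij}-b_{ij})\ln\frac{b'_{ij}}{b_{ij}}=D(b'\|b)+D(b\|b')\ge D(p'\|p)+D(p\|p').
\]
By \eqref{eq:id}, the left side equals $\Phi(b')+D(p'\|p)-\Phi(b)$, which proves the inequality. Since $\Phi(b^t)\le\ln(1/\mu)$, the sequence $\Phi(b^t)$ converges. Its increments tend to zero, and by Pinsker's inequality so does $\|p^{t+1}-p^t\|_1$.
\end{proof}

\section{Convergence to Equilibrium}\label{app:conv}

\begin{proof}[Proof of Lemma~\ref{lem:prices}]
Let $q$ be a limit point of the prices. It is positive by Lemma~\ref{lem:floor}. Put
\[
\psi_t=\Psi_q(b^t)=\Phi(b^t)+D(p^t\|q),
\]
so that $\psi_s\to L$ along a subsequence of times $s$. Choose $\delta>0$ so small that each of the finitely many strict inequalities $a_{ij}/q_j<a_{ik}/q_k$ stays true when $q$ is replaced by any $p$ with $\|p-q\|_1\le2\delta$.

\smallskip
\emph{Claim: If $\|p^t-q\|_1\le2\delta$, then $\psi_t\le\psi_{t+1}$.}
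Suppose that buyer $i$ raises its bid on $j$ and lowers its bid on $k$. Then $a_{ij}/p^t_j>a_{ik}/p^t_k$ by \eqref{eq:prd}, and so $a_{ij}/q_j\ge a_{ik}/q_k$ by the choice of $\delta$. Each buyer thus only moves money to goods whose coefficient in the linear function $\Psi_q$ is at least as large. This proves the claim.

\smallskip
Let $\epsilon=\delta^2/4$. By Lemma~\ref{lem:ascent}, there is $t_0$ such that $\Phi(b^t)\ge L-\epsilon$ and $\|p^{t+1}-p^t\|_1\le\delta$ for all $t\ge t_0$. For such $t$, Pinsker's inequality and the claim give
\begin{align*}
\psi_{t+1}\le L+\epsilon
&\ \Longrightarrow\ D(p^{t+1}\|q)\le2\epsilon
\ \Longrightarrow\ \|p^{t+1}-q\|_1\le\delta\\
&\ \Longrightarrow\ \|p^{t}-q\|_1\le2\delta
\ \Longrightarrow\ \psi_t\le\psi_{t+1}.
\end{align*}
Every large $s$ in the subsequence has $\psi_s\le L+\epsilon$, so backward induction from $s$ gives $\psi_t\le\psi_s$ for $t_0\le t\le s$. Letting $s\to\infty$, we get $\psi_t\le L$ for all $t\ge t_0$. Hence $D(p^t\|q)\le L-\Phi(b^t)\to0$, and $p^t\to q$.
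\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $q=\lim p^t$. Suppose that $k$ is a best good for $i$ at $q$ and $j$ is not. By \eqref{eq:prd}, an activation of $i$ at time $t$ multiplies $b_{ij}/b_{ik}$ by $(a_{ij}/p^t_j)/(a_{ik}/p^t_k)$, and this factor has a limit less than $1$. Since $b^t_{ik}\le1$, there are constants $C$ and $\rho\in(0,1)$ with
\begin{equation}\label{eq:decay}
b^t_{ij}\le b^t_{ij}/b^t_{ik}\le C\rho^{N_i(t)},
\end{equation}
where $N_i(t)$ counts the activations of $i$ before time $t$. By liveness, $b^t_{ij}\to0$.

Every limit point of the bids therefore has prices $q$ and bids only on best goods, so it is an equilibrium. As the set of bid profiles is compact, the distance from $b^t$ to the set of equilibria tends to zero.

Uniqueness of the equilibrium prices is classical \cite{EG}, and it also follows from \eqref{eq:id}. Let $b,b'$ be equilibria with prices $p,p'$. Since $b$ bids only on best goods at $p$, we have $\Phi(b)=\Psi_p(b)\ge\Psi_p(b')=\Phi(b')+D(p'\|p)$. Adding the symmetric inequality gives $p=p'$.
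\end{proof}

\section{Non-Generic Markets}\label{app:nongeneric}

\begin{proof}[Proof of Lemma~\ref{lem:gini}]
Define the \emph{area} of a finite list of vectors $v_r\in\mathbb R^2$ as $\sum_{r,s}|\det(v_r,v_s)|$. Splitting a vector into nonnegative multiples of itself that sum to it does not change the area. Merging a sublist into its sum lowers the area by at least the area of that sublist: the terms inside the sublist vanish, and by the triangle inequality the total of the other terms does not grow.

Start with the vectors $(p_j,q_j)$, whose area is $G(p)$, and split them into the vectors $x_{ij}(p_j,q_j)=(b_{ij},c_{ij})$. For each $i\in A$ in turn, merge the vectors of buyer $i$ into $(B_i,c_i)$. This lowers the area by at least
\[
\sum_{j,k}|b_{ij}c_{ik}-b_{ik}c_{ij}|\ge\sum_j|b_{ij}c_i-B_ic_{ij}|=c_i\,\|\hat b_i-b_i\|_1 .
\]
Next split each of these vectors $(B_i,c_i)$ in the proportions $c_{ij}/c_i$, which gives the vectors $(\hat b_{ij},c_{ij})$. Finally, merge all the vectors that belong to the same good. The result is the list $(\hat p_j,q_j)$, whose area is $G(\hat p)$.
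\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:point}]
Let $e_t$ be the total bid at time $t$ of the buyers in $A_t$ on goods that are not best for them at $q$. The counter $N_i(t)$ takes a different value at each activation of $i$, so \eqref{eq:decay} gives $\sum_te_t<\infty$.

Fix $t$, and define $c_{ij}$, $c_i$ and $\hat b$ as in Lemma~\ref{lem:gini}, with $b=b^t$ and $A=A_t$. Both $p^t_j$ and $q_j$ lie in $[\mu,1]$, so $c_{ij}\le b^t_{ij}/\mu$ and $c_i\ge\mu B_i$. Put
\[
w_{ij}=\frac{a_{ij}/q_j}{\max_k a_{ik}/q_k}\in[0,1],\qquad W_i=\sum_jw_{ij}c_{ij}\le c_i .
\]
For $i\in A_t$, rule \eqref{eq:prd} reads $b^{t+1}_{ij}=B_iw_{ij}c_{ij}/W_i$. The vectors $b^{t+1}_i$ and $\hat b_i$ both have sum $B_i$, and both dominate the vector $(B_iw_{ij}c_{ij}/c_i)_j$, which has sum $B_iW_i/c_i$. Hence
\[
\|b^{t+1}_i-\hat b_i\|_1\le\frac{2B_i}{c_i}\,(c_i-W_i)\le\frac{2}{\mu^2}\sum_{j:\,w_{ij}<1}b^t_{ij}.
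\]
Summing over $i\in A_t$ gives $\|b^{t+1}-\hat b\|_1\le2e_t/\mu^2$.

Let $\gamma=\mu\min_iB_i\le1$. The triangle inequality gives $|G(p^{t+1})-G(\hat p)|\le2\|p^{t+1}-\hat p\|_1\le2\|b^{t+1}-\hat b\|_1$. Together with Lemma~\ref{lem:gini}, this yields
\[
\gamma\,\|b^{t+1}-b^t\|_1\le G(p^t)-G(\hat p)+\|b^{t+1}-\hat b\|_1\le G(p^t)-G(p^{t+1})+6e_t/\mu^2 .
\]
Since $G\ge0$, summing over $t$ shows that $\sum_t\|b^{t+1}-b^t\|_1<\infty$. The bids therefore converge, and by Theorem~\ref{thm:main} their limit is an equilibrium.
\end{proof}

\end{document}
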